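\documentclass[reqno]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\E}{\mathcal E}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bh}{\mathbf h}
\newcommand{\bj}{\mathbf j}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}

\begin{document}

\title[An elementary proof of almost sure irreducibility]{An elementary proof that
$f(a_1^{n_1},\ldots,a_r^{n_r},X)$ is almost always irreducible}
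\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\in\Z[t_1,\ldots,t_r,X]$ satisfy Zannier's pull-back condition and let
$a_1,\ldots,a_r\in\Z\smallsetminus\{0,\pm1\}$. Bary-Soroker, Garzoni and Matei
deduced from the Generalized Riemann Hypothesis that
$f(a_1^{n_1},\ldots,a_r^{n_r},X)$ is irreducible over $\Q$ for a set of exponents
of density $1$. We give a short unconditional proof, based on Cauchy's inequality
for Laurent series and linear algebra. It also yields a power saving, and it
extends to number fields.
\end{abstract}

\maketitle

\section{Introduction and main result}

By Hilbert's Irreducibility Theorem, an irreducible polynomial
$f(t_1,\ldots,t_r,X)\in\Z[t_1,\ldots,t_r,X]$ of positive degree in $X$ stays
irreducible over $\Q$ under almost all integer specializations of the $t_i$. This
note concerns the much sparser specializations $t_i=a_i^{n_i}$, which belong to the
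study of Hilbert irreducibility over the torus $\mathbf G_m^r$.

Bold letters stand for $r$-tuples, and products and powers are taken coordinatewise.
Thus $\ba^{\bn}=(a_1^{n_1},\ldots,a_r^{n_r})$ and $\bt^m=(t_1^m,\ldots,t_r^m)$. The
appropriate hypothesis on $f$ is Zannier's pull-back condition \cite{Zannier}:
\begin{itemize}
\item[(PB)] $\deg_Xf\geq1$, and $f(\bt^{\mathbf m},X)$ is irreducible in
$\overline\Q[\bt,X]$ for all $\mathbf m\in(\Z_{>0})^r$.
\end{itemize}
Put $B_N=([-N,N]\cap\Z)^r$ and
\[
\mathcal N(f,\ba;N)=\#\{\bn\in B_N\mid f(\ba^{\bn},X)\text{ is irreducible in }\Q[X]\}.
\]
Under (PB), Zannier's method shows that these $\bn$ have positive lower density.
Bary-Soroker, Garzoni and Matei \cite[Theorem~1.1]{BGM} obtained density $1$,
assuming the Generalized Riemann Hypothesis (GRH). We prove their theorem by an
elementary argument in which GRH plays no part.

\begin{theorem}\label{t:main}
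If $f(\bt,X)\in\Z[\bt,X]$ satisfies \emph{(PB)} and
$\ba\in(\Z\smallsetminus\{0,\pm1\})^r$, then
\[
\lim_{N\to\infty}\frac{\mathcal N(f,\ba;N)}{(2N+1)^r}=1.
\]
\end{theorem}

The proof bounds the proportion of exceptions by $O(N^{-1/(r+4)})$; see
Remark~\ref{r:rate}. One cannot drop (PB), since $X^2-2^n$ factors for every even $n$.

When $r=1$ there are only finitely many exceptions, as D\`ebes \cite{Debes} deduced
from Siegel's theorem; see \cite{StollSiksek} for recent work on this case. For
general $r$, the proof in \cite{BGM} passes to rational points over number fields
and then sieves. It uses GRH to control the orders of the $a_i$ modulo primes,
Chebotarev's theorem for number fields and for function fields, the Lang--Weil
estimates, the Siegel--Walfisz theorem and Tur\'an's theorem. Proofs of GRH have
lately been announced (see, e.g., \cite{ERH}). We need none of these results, and
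the proof of Theorem~\ref{t:main} involves no auxiliary number field.

\section{Method of Proof}

Let $d=\deg_Xf$ and $m=d!$. The argument has three steps.
\begin{enumerate}
\item For most $\bn\in B_N$, a single monomial dominates the discriminant of $f$ in a
wide region around $\ba^{\bn}$. The roots of $f(\ba^{\bn}\bu^m,X)$ are then
holomorphic functions of $\bu$ on a product of exponentially wide annuli.
\item On such a domain a function of moderate growth is very close to a Laurent
polynomial of bounded degree. On a fixed finite set of rational points, its
\emph{integer} values therefore agree exactly with such a polynomial.
\item Hence the rational factors of $f(\ba^{\bn+m\bh},X)$, for $\bh$ in a fixed large
box, are specializations of a few polynomials $P(\bu,X)$ of bounded degree. By (PB),
each $P$ is coprime to $f(\ba^{\bn}\bu^m,X)$, so it accounts for a small proportion
of the box.
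\end{enumerate}

These steps adapt classical ideas. Expanding the roots in series, forming the
products over subsets of the roots, and finding an integer combination of values that
is too small to be nonzero is Hilbert's own method \cite{Hilbert,VGR}. It builds on
Runge \cite{Runge} and was simplified by D\"orge \cite{Dorge}. Placing all the points
of a short range on one auxiliary variety, and then counting the intersection, is the
scheme of Bombieri and Pila \cite{BombieriPila}. The closest work on exponential
specializations that we know is that of Corvaja and Zannier \cite{CZ98,CZ05}, who
expand around a dominant term and apply the Subspace Theorem to obtain much stronger
conclusions under a dominance hypothesis. The observation here is that dominance holds
for most $\bn$, and that for a density statement one may compare neighbouring
exponents, so that linear algebra takes the place of the Subspace Theorem.

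The proof of Theorem~\ref{t:main} is complete at the end of Section~\ref{s:proof}.
In Section~\ref{s:nf} we apply the same steps one variable at a time, and obtain
\cite[Theorem~2.2]{BGM} unconditionally as well:

\begin{theorem}\label{t:nf}
Let $K$ be a number field, let $f\in\OK[\bt,X]$ satisfy \emph{(PB)}, and let
$a_1,\ldots,a_r\in\OK$ be nonzero and not roots of unity. Then $f(\ba^{\bn},X)$ is
irreducible in $K[X]$ for all but $o(N^r)$ of the $\bn\in B_N$.
\end{theorem}

In particular, if $d\geq2$ then $f(\ba^{\bn},X)$ almost never has a root in $K$,
which is \cite[Theorem~2.1]{BGM}.

\section*{Notation List}
\begin{list}{}{\setlength{\labelwidth}{2.1cm}\setlength{\leftmargin}{2.4cm}
\setlength{\labelsep}{0.3cm}\renewcommand{\makelabel}[1]{#1\hfil}}
\item[$A(\rho)$] the domain $\{\bu\in\CC^r\mid \rho^{-1}<|u_i|<\rho\text{ for all }i\}$.
\item[$|\bj|$] $|j_1|+\cdots+|j_r|$, for $\bj\in\Z^r$.
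\item[degree] of a Laurent polynomial: the largest $|\bj|$ for which
$u_1^{j_1}\cdots u_r^{j_r}$ occurs in it.
\item[grid] of side $H$: a product of $r$ subsets of $\CC^\times$, each with $H$ elements.
\item[$\Delta(\bt)$] the leading coefficient of $f$ times its discriminant, both with
respect to $X$. By (PB), $\Delta\neq0$. If $\Delta(\bw)\neq0$, then $f(\bw,X)$ has $d$
distinct roots.
\item[$\E$] the set of $\bn\in\Z^r$ for which $f(\ba^{\bn},X)$ is not irreducible.
\end{list}

\section{Preliminary lemmas}

The four lemmas of this section are standard. The first is the usual observation that a
polynomial cannot vanish where one of its terms dominates.

\begin{lemma}\label{l:dominant}
Let $f,\ba$ be as in Theorem~\ref{t:main} and let $\rho\geq2$. For all but
$O_{f,\ba}(N^{r-1}\log\rho)$ of the $\bn\in B_N$, the polynomial
$\Delta(\ba^{\bn}\bt)$ has no zero in $A(\rho)$.
\end{lemma}

\begin{proof}
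Suppose that $\Delta(\ba^{\bn}\bt)=0$ with $\bt\in A(\rho)$. At this point the ratio
of the two largest terms of $\Delta$ is at most the number of terms. Taking
logarithms, we find exponents $\bj\neq\bj'$ of $\Delta$ with
\[
\sum_i(j_i-j_i')\,n_i\log|a_i|=O(\log\rho).
\]
There are $O(1)$ pairs $\bj,\bj'$. For each of them choose $i$ with $j_i\neq j_i'$.
As $|a_i|\neq1$, the other coordinates of $\bn$ leave $O(\log\rho)$ possibilities for
$n_i$.
\end{proof}

\begin{lemma}\label{l:split}
Let $g\in\CC[\bt,X]$ have degree $d$ in $X$, let $m=d!$ and $\rho>1$, and suppose that
$g(\bt,X)$ has $d$ distinct roots for every $\bt\in A(\rho^m)$. Then the roots of
$g(\bu^m,X)$ are given by holomorphic functions $x_1(\bu),\ldots,x_d(\bu)$ on $A(\rho)$.
\end{lemma}

\begin{proof}
The domain $\{\bz\in\CC^r\mid|\operatorname{Re}z_i|<\log\rho\text{ for all }i\}$ is
simply connected, and on it the roots of $g(e^{m\bz},X)$ are simple. So they are
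given by $d$ holomorphic functions of $\bz$. Adding $2\pi\sqrt{-1}/m$ to a coordinate
of $\bz$ permutes these functions, and the $m$-th power of the permutation is trivial.
Each root therefore has period $2\pi\sqrt{-1}$ in each variable, and is a holomorphic
function of $\bu=e^{\bz}$.
\end{proof}

\begin{lemma}\label{l:factor}
Let $p=\ell\prod_{j=1}^d(X-x_j)\in\CC[X]$ with $\ell\neq0$, and put
$p_I=\ell\prod_{j\in I}(X-x_j)$ for $I\subseteq\{1,\ldots,d\}$.
\begin{enumerate}
\item[(a)] The coefficients of $p_I$ have modulus at most $2^d\max_{|X|=1}|p(X)|$.
\item[(b)] If $p\in\Z[X]$ and $p_I\in\Q[X]$, then $p_I\in\Z[X]$. The same holds with
$\OK$ and a number field $K$ in place of $\Z$ and $\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficients are at most $2^d|\ell|\prod_{j=1}^d\max(1,|x_j|)$. By Jensen's
formula this is $2^d$ times the geometric mean of $|p|$ on the unit circle, whence
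(a). Part (b) is Gauss's lemma, since $p/p_I$ is monic.
\end{proof}

\begin{lemma}[Schwartz--Zippel]\label{l:SZ}
A nonzero Laurent polynomial of degree at most $k$ has at most $2rkH^{r-1}$ zeros on a
grid of side $H$.
\end{lemma}

\begin{proof}
Multiply by $(u_1\cdots u_r)^k$ to get a polynomial of degree at most $2k$ in each
variable. The bound for such polynomials is clear if $r=1$. By induction, the leading
coefficient in $u_r$ vanishes on at most $2(r-1)kH^{r-2}$ of the grid lines in
direction $r$, and each other line carries at most $2k$ zeros.
\end{proof}

\section{Interpolation Lemmas}

The next lemma is the heart of the proof. It is a finite form of Liouville's theorem
for integer values.

\begin{lemma}\label{l:interp}
Let $T\subseteq(\Q^\times)^r$ be finite, let $k\geq1$ be an integer, and let $\rho$ be
sufficiently large in terms of $T$ and $k$. If $\phi$ is holomorphic on $A(\rho)$ and
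$|\phi|\leq\rho^k$ there, then some Laurent polynomial over $\Q$ of degree at most $k$
agrees with $\phi$ on the set $S=\{\bu\in T\mid\phi(\bu)\in\Z\}$.
\end{lemma}

\begin{proof}
Choose $b$ with $T\subseteq A(b)$, and let $\rho\geq2b$. By Cauchy's inequality, the
Laurent coefficients of $\phi$ satisfy $|c_{\bj}|\leq\rho^{k-|\bj|}$. Let $\phi_k$ be
the sum of the terms with $|\bj|\leq k$. On $T$ we have
\begin{equation}\label{e:tail}
|\phi-\phi_k|\leq\rho^k\sum_{|\bj|>k}(b/\rho)^{|\bj|}
\leq\rho^k(2b/\rho)^{k+1}\sum_{\bj\in\Z^r}2^{-|\bj|}=\frac{3^r(2b)^{k+1}}{\rho}.
\end{equation}

Since $T$ has finitely many subsets, we may regard $S$ as fixed. Let
$V\subseteq\Q^S$ be spanned by the restrictions of the monomials of degree at most
$k$. Fix finitely many linear forms with integer coefficients whose common kernel is
$V$; they depend only on $S$ and $k$. Each such form $\lambda$ kills $\phi_k|_S$. Hence
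the integer $\lambda(\phi|_S)=\lambda((\phi-\phi_k)|_S)$ is $O_{T,k}(1/\rho)$ by
\eqref{e:tail}, and it vanishes when $\rho$ is large. Thus $\phi|_S\in V$.
\end{proof}

An interpolating polynomial can supply only few factors of an irreducible one.

\begin{lemma}\label{l:res}
Let $K\subseteq\CC$ be a field, and let $F,P$ be polynomials in $X$ whose coefficients
are Laurent polynomials in $\bu$ over $K$ of degree at most $k$. Suppose that $F$ is
irreducible of degree $d$ in $K(\bu)[X]$ and that $0<\deg_XP<d$. Then $F(\bu,X)$ and
$P(\bu,X)$ have a common root for at most $4rdkH^{r-1}$ points $\bu$ of a grid of side $H$.
\end{lemma}

\begin{proof}
The polynomials $F$ and $P$ are coprime in $K(\bu)[X]$, so their resultant is a nonzero
Laurent polynomial. It has degree at most $2dk$ and vanishes at the points in
question. Apply Lemma~\ref{l:SZ}.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

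Implied constants depend only on $f$ and $\ba$. Let $D$ be the total degree of $f$,
and recall that $m=d!$. Fix an integer $k\geq1$, let $N$ be large in terms of $k$, and put
\[
\rho=e^{N/k},\qquad H=k^2,\qquad T=\{\ba^{\bh}\mid\bh\in\{1,\ldots,H\}^r\}.
\]
Then $T$ is a grid of side $H$, independent of $N$, and $T\subseteq A(\rho)\cap\Z^r$.
Call $\bn\in B_N$ \emph{good} if $\Delta(\ba^{\bn}\bt)$ has no zero in $A(\rho^m)$. By
Lemma~\ref{l:dominant}, all but $O(N^r/k)$ of the $\bn\in B_N$ are good. We claim that
\begin{equation}\label{e:box}
\#\{\bh\in\{1,\ldots,H\}^r\mid\bn+m\bh\in\E\}\ll H^r/k\qquad\text{for every good }\bn.
\end{equation}

Fix a good $\bn$ and put
\begin{equation}\label{e:F}
F(\bu,X)=(a_1\cdots a_r)^{DN}f(\ba^{\bn}\bu^m,X)\in\Z[\bu,X].
\end{equation}
Choose $\bb\in\overline\Q{}^r$ with $\bb^m=\ba^{\bn}$. Then $F$ is a constant multiple
of $f((\bb\bu)^m,X)$, so by (PB) and Gauss's lemma it is irreducible in $\Q(\bu)[X]$.
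Let $\ell(\bu)$ be its leading coefficient. By Lemma~\ref{l:split}, its roots are
holomorphic functions $x_1,\ldots,x_d$ on $A(\rho)$. For
$\emptyset\neq I\subsetneq\{1,\ldots,d\}$ put
\[
F_I(\bu,X)=\ell(\bu)\prod_{j\in I}(X-x_j(\bu)),\qquad
S_I=\{\bu\in T\mid F_I(\bu,X)\in\Z[X]\}.
\]
If $\bn+m\bh\in\E$, then $F(\ba^{\bh},X)\in\Z[X]$ has degree $d$ and is reducible over
$\Q$. By Lemma~\ref{l:factor}(b), $\ba^{\bh}$ lies in some $S_I$. So it suffices to
bound each $\#S_I$.

The polynomial $F$ has degree $O(1)$ and coefficients of size at most $e^{O(N)}$, and
$\rho\leq e^N$. By Lemma~\ref{l:factor}(a), the coefficients of $F_I$ are therefore
bounded on $A(\rho)$ by $e^{CN}=\rho^{Ck}$, for a positive integer $C=O(1)$. Apply
Lemma~\ref{l:interp}, with $Ck$ in place of $k$, to each non-leading coefficient of
$F_I$. This is allowed for $N$ large in terms of $k$, uniformly in $\bn$. We obtain
\[
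P(\bu,X)=\ell(\bu)X^{\#I}+\cdots,
\]
whose coefficients are Laurent polynomials over $\Q$ of degree $O(k)$, such that
$P(\bu,X)=F_I(\bu,X)$ for all $\bu\in S_I$. At these points $P$ and $F$ have a common
root. Lemma~\ref{l:res} gives $\#S_I\ll kH^{r-1}=H^r/k$, and \eqref{e:box} follows.

Now count the pairs $(\bn,\bh)\in B_N\times\{1,\ldots,H\}^r$ with $\bn+m\bh\in\E$. By
\eqref{e:box} and the bound on the number of $\bn$ that are not good, there are
$O(N^rH^r/k)$ of them. On the other hand, each translate $B_N+m\bh$ contains all but
$O(HN^{r-1})$ points of $B_N$. Hence
\begin{equation}\label{e:final}
\#(\E\cap B_N)\ll N^r/k+k^2N^{r-1}.
\end{equation}
Divide by $N^r$, let $N\to\infty$, and then let $k\to\infty$. \qed

\begin{remark}\label{r:rate}
One can let $k$ grow with $N$. In our use of Lemma~\ref{l:interp} we may take
$b=e^{O(k^2)}$. The space $V$ is spanned by $O(k^r)$ vectors, which after clearing
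denominators have integer entries of size $e^{O(k^3)}$. By Cramer's rule the forms
$\lambda$ may be chosen with $O(k^r)$ nonzero coefficients, each of size
$e^{O(k^{r+3})}$. By \eqref{e:tail}, it is then enough that $\log\rho=N/k$ exceed a
constant times $k^{r+3}$. Taking for $k$ the integer part of a small multiple of
$N^{1/(r+4)}$ in \eqref{e:final} gives $\#(\E\cap B_N)\ll N^{r-1/(r+4)}$.
\end{remark}

\section{Proof of Theorem~\ref{t:nf}}\label{s:nf}

There need not be an embedding of $K$ under which all the $|a_i|$ differ from $1$.
However, Kronecker's theorem gives for each $i$ an embedding $\sigma_i\colon K\to\CC$
with $|\sigma_i(a_i)|>1$. We therefore interpolate along lines parallel to the axes,
and combine the directions by means of a lemma of Erd\H os \cite{Erdos}. In this
section $A(\rho)$ denotes the annulus in $\CC$, and $\nu=[K:\Q]$.

\begin{lemma}\label{l:interpK}
Embed $K$ in $\CC$. Let $T\subseteq K^\times$ be finite, let $k\geq1$ be an integer,
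and let $\rho$ be sufficiently large in terms of $K,T,k$. Let $\phi$ be holomorphic on
$A(\rho)$ with $|\phi|\leq\rho^k$. Suppose that on $S\subseteq T$ the values of $\phi$
lie in $\OK$ and have all their conjugates bounded by $\rho^k$. Then $\phi$ agrees on
$S$ with a Laurent polynomial over $K$ of degree at most $\nu k$.
\end{lemma}

\begin{proof}
Follow the proof of Lemma~\ref{l:interp}, truncating at degree $\nu k$ and using forms
$\lambda$ with coefficients in $\OK$. The element $\lambda(\phi|_S)\in\OK$ is
$O(\rho^{k-\nu k-1})$, and its other $\nu-1$ conjugates are $O(\rho^k)$. Its norm is an
integer of size $O(1/\rho)$, so it vanishes.
\end{proof}

\begin{lemma}[Erd\H os]\label{l:erdos}
Let $\varepsilon>0$ and $L\geq1$. If $H$ is large in terms of $r,\varepsilon,L$, then
any set of at least $\varepsilon H^r$ points in a grid of side $H$ contains a grid of
side $L$.
\end{lemma}

\begin{proof}
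This is clear for $r=1$. In general, a proportion at least $\varepsilon/2$ of the lines
in direction $r$ carry at least $\varepsilon H/2$ points of the set. On such a line, a
random choice of $L$ last coordinates lies in the set with probability at least
$(\varepsilon/4)^L$, once $H\geq4L/\varepsilon$. So one choice serves a proportion at
least $(\varepsilon/2)(\varepsilon/4)^L$ of all the lines. Apply induction to these lines.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nf}]
Now $\E$ refers to irreducibility over $K$, and implied constants depend only on
$K,f,\ba$. Suppose that, for some $\delta>0$, we have
$\#(\E\cap B_N)\geq3\delta\,\#B_N$ for infinitely many $N$. Choose integers $k$, $L$,
$H$ and such an $N$, in this order, each large in terms of $\delta$ and the previous
ones. Define $\rho$ and $T$ as in Section~\ref{s:proof}. Write $\bw[i,t]$ for the tuple
$\bw$ with its $i$-th coordinate multiplied by $t$.

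Call $\bn\in B_N$ \emph{good} if, for every $i$, the image under $\sigma_i$ of
$\Delta(\ba^{\bn}[i,t])\in K[t]$ has no zero in $A(\rho^m)$. By Lemma~\ref{l:SZ}, this
polynomial vanishes identically for only $O(N^{r-1})$ of the $\bn$. Otherwise it has
$O(1)$ zeros. These are divided by $\sigma_i(a_i)$ when $n_i$ increases by $1$, so each
stays in $A(\rho^m)$ for $O(\log\rho)$ values of $n_i$. Thus all but $O(N^r/k)$ of the
$\bn$ are good, and $\E$ has at least $2\delta\,\#B_N$ good points. By averaging, there
is $\bc\in B_N$ such that
\[
S=\{\ba^{\bh}\in T\mid\bc+m\bh\text{ is a good point of }\E\}
\]
has at least $\delta H^r$ elements.

Define $F\in\OK[\bu,X]$ by \eqref{e:F} with $\bc$ in place of $\bn$. As before, it is
irreducible in $K(\bu)[X]$; let $\ell$ be its leading coefficient. For $\bu\in S$ the
polynomial $F(\bu,X)$ has degree $d$ and is reducible. Choose a nonconstant divisor
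$G_{\bu}\in K[X]$ of degree less than $d$, with leading coefficient $\ell(\bu)$. Keeping
a proportion at least $1/d$ of $S$, we may assume that all $G_{\bu}$ have the same degree
$s$. By Lemma~\ref{l:factor}, the coefficients of $G_{\bu}$ lie in $\OK$ and their
conjugates are at most $\rho^{O(k)}$.

Consider the line in direction $i$ through a point $\bv\in S$, and embed $K$ by
$\sigma_i$. The points of $S$ on this line are of the form $\bv[i,u]$ with
$u\in\{a_i^h\mid|h|<H\}$. Since $\bv$ comes from a good point, Lemma~\ref{l:split} shows
that the roots of $F(\bv[i,u],X)$ are holomorphic functions of $u\in A(\rho)$. Form the
products $F_I$ as in Section~\ref{s:proof}; their coefficients are at most $\rho^{O(k)}$
by Lemma~\ref{l:factor}(a). Every $G_{\bu}$ on the line is a value of some $F_I$, so one
$I$ serves a proportion at least $2^{-d}$ of the points of $S$ on the line. Discard the
other points. On those that remain, Lemma~\ref{l:interpK} shows that each coefficient of
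$G_{\bu}$ is given by a Laurent polynomial in $u_i$ over $K$, of degree at most some
fixed $\kappa=O(k)$.

Do this on all lines in direction $1$, then on all lines in direction $2$, and so on. At
least $2^{-dr}\delta H^r/d$ points survive, so by Lemma~\ref{l:erdos} they contain a grid
$W$ of side $L>2\kappa$. On $W$, each coefficient of $G_{\bu}$ is a Laurent polynomial of
degree at most $\kappa$ in each variable separately. Lagrange interpolation in one
variable after another shows that it is the restriction of a single Laurent polynomial
over $K$ of degree at most $r\kappa$. We obtain $P=\ell(\bu)X^s+\cdots$, with coefficients
of degree $O(k)$, such that $P(\bu,X)=G_{\bu}$ throughout $W$. Lemma~\ref{l:res} now gives
$L^r\ll kL^{r-1}$, contrary to the choice of $L$.
\end{proof}

\begin{thebibliography}{BSGM24}

\bibitem[BSGM24]{BGM}
L.~Bary-Soroker, D.~Garzoni and V.~Matei,
\emph{On the irreducibility of $f(2^n,3^m,X)$ and other such polynomials},
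arXiv:2405.04058 (2024).

\bibitem[BP89]{BombieriPila}
E.~Bombieri and J.~Pila,
\emph{The number of integral points on arcs and ovals},
Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem[CZ98]{CZ98}
P.~Corvaja and U.~Zannier,
\emph{Diophantine equations with power sums and universal Hilbert sets},
Indag. Math. (N.S.) \textbf{9} (1998), 317--332.

\bibitem[CZ05]{CZ05}
P.~Corvaja and U.~Zannier,
\emph{$S$-unit points on analytic hypersurfaces},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 76--92.

\bibitem[D\`eb92]{Debes}
P.~D\`ebes,
\emph{On the irreducibility of the polynomials $P(t^m,Y)$},
J. Number Theory \textbf{42} (1992), 141--157.

\bibitem[D\"or27]{Dorge}
K.~D\"orge,
\emph{Einfacher Beweis des Hilbertschen Irreduzibilit\"atssatzes},
Math. Ann. \textbf{96} (1927), 176--182.

\bibitem[Erd64]{Erdos}
P.~Erd\H os,
\emph{On extremal problems of graphs and generalized graphs},
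Israel J. Math. \textbf{2} (1964), 183--190.

\bibitem[ERH26]{ERH}
\emph{An alternative proof of the extended Riemann hypothesis for Dedekind zeta functions},
arXiv:2612.21460 (2026).

\bibitem[Hil92]{Hilbert}
D.~Hilbert,
\emph{Ueber die Irreducibilit\"at ganzer rationaler Functionen mit ganzzahligen
Coefficienten},
J. Reine Angew. Math. \textbf{110} (1892), 104--129.

\bibitem[Run87]{Runge}
C.~Runge,
\emph{Ueber ganzzahlige L\"osungen von Gleichungen zwischen zwei Ver\"anderlichen},
J. Reine Angew. Math. \textbf{100} (1887), 425--435.

\bibitem[SS26]{StollSiksek}
M.~Stoll and S.~Siksek,
\emph{Hilbert's Irreducibility for $\mathbb G_m$},
arXiv:2609.04551 (2026).

\bibitem[VGR16]{VGR}
M.~B.~Villarino, W.~Gasarch and K.~Regan,
\emph{Hilbert's proof of his irreducibility theorem},
arXiv:1611.06303 (2016).

\bibitem[Zan10]{Zannier}
U.~Zannier,
\emph{Hilbert irreducibility above algebraic groups},
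Duke Math. J. \textbf{153} (2010), 397--425.

\end{thebibliography}

\end{document}
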